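\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\rnd}[1]{\bigl\langle #1\bigr\rangle}

\title{Decremental $(2+\eps)$-Approximate All-Pairs Shortest Paths\\
from a Single Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dory, Forster, Nazari, and de Vos [ICALP 2024] showed that
$(2+\eps)$-approximate all-pairs shortest paths (APSP) in a weighted undirected
graph with $n$ nodes and $m$ edges can be maintained under edge deletions with
constant query time and total update time roughly $m^{1/2}n^{3/2}$. Their proof
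builds on decremental algorithms for hopsets, for multi-source shortest paths,
and for Thorup--Zwick clusters. We give a short, self-contained proof that calls
none of these algorithms and maintains no shortest path tree. The data structure
is a sequence of tables, each obtained from the previous one by the same three
rounded min-plus products, which are stored in heaps. Its answers are always
correct. Against an oblivious adversary, its total update time is with high
probability $\tilde O(m^{1/2}n^{3/2}\log(nW))$ when $m=n^{1+\Omega(1)}$, where
$W$ is the ratio of the edge weights, and larger by a factor $n^{o(1)}$ otherwise.
\end{abstract}

\section{Introduction}

A dynamic graph algorithm answers queries about a graph that keeps changing. It
is called \emph{decremental} if edges can only be deleted or become heavier. Such
an algorithm is measured by its query time and by its \emph{total update time},
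the work spent on the whole sequence of changes. Ideally, the latter is close to
the cost of solving the problem once on a static graph.

\paragraph{Decremental shortest paths.}
For decremental APSP in weighted undirected graphs, stretch $1+\eps$ can be
maintained in total time $\tilde O(mn)$~\cite{Ber16}, and stretch $3+\eps$ in
total time about $m\sqrt n$~\cite{Che18,LN22}.\footnote{Throughout, $\eps$ is a
constant and $\tilde O(\cdot)$ hides powers of $\log n$. Bounds quoted without
$W$ refer to polynomially bounded weights.}
Dory, Forster, Nazari, and de Vos~\cite{DFNV24} obtained stretch $2+\eps$ in
total time about $m^{1/2}n^{3/2}$, which matches the static algorithm of Cohen
and Zwick~\cite{CZ01}.

Their algorithm combines two kinds of information: distances from a random set of
nodes, and distances inside small neighborhoods called bunches. The first kind
comes from the multi-source algorithm of {\L}\k{a}cki and Nazari~\cite{LN22}. The
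second is extracted from the hopset construction of~\cite{LN22}, which runs the
cluster algorithm of Roditty and Zwick~\cite{RZ12} with monotone Even--Shiloach
trees on a family of scaled graphs. We show that neither subroutine is needed.
After a small extension, the formula that \emph{combines} the two kinds of
information also \emph{computes} both of them.

\subsection{Our Results}

We give a new proof of the main theorem of~\cite{DFNV24}, in the following form.

\begin{theorem}\label{thm:main}
Let $0<\eps<1$ be a constant. There is a decremental data structure for weighted
undirected graphs that answers every distance query in constant time with a
$(2+\eps)$-approximation. Against an oblivious adversary, its total update time
is w.h.p.
\begin{itemize}
\item $\tilde O(m^{1/2}n^{3/2}\log(nW))$ if $m=n^{1+\Omega(1)}$, and
\item $O(m^{1/2}n^{3/2+o(1)}\log(nW))$ for every $m$,
\end{itemize}
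where $W$ is the ratio between the largest and the smallest edge weight.
\end{theorem}

This implies all three cases of~\cite[Theorem~1.1]{DFNV24}. The bounds there have
$\log^2(nW)$ in place of $\log(nW)$, and an additional factor $n^{\rho}$ when
$m\ge n^{2-\rho}$. Our purpose, however, is the proof. It consists of one
induction for the stretch and one count of heap operations for the time. The only
outside tools are heaps and the Chernoff bound.

\subsection{Related Work}

\paragraph{Static algorithms.}
Stretch $2$ takes time $\tilde O(m^{1/2}n^{3/2})$ by~\cite{CZ01}, and
$\tilde O(m\sqrt n+n^2)$ by Baswana and Kavitha~\cite{BK10}. Pivots, bunches, and
the sampling hierarchy are due to Thorup and Zwick~\cite{TZ05}. The bunches used
here are those of their emulator~\cite{TZ06}, which also serve as a
hopset~\cite{Ber09,HKN18}. Case~1 in Lemma~\ref{lem:step} is a single step of
that emulator argument. In the Congested Clique, Censor-Hillel, Dory, Korhonen,
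and Leitersdorf~\cite{CDKL21} used sparse min-plus products to compute nearest
neighbors, hopsets, and approximate APSP.

\paragraph{Decremental algorithms.}
The closest work is~\cite{DFNV24}. We keep their distinction between pairs served
by a pivot and pairs served by adjacent bunches. We also keep their nested heaps,
and their way of bounding how often a heap minimum decreases by how often a bunch
radius changes. Henzinger, Krinninger, and Nanongkai~\cite{HKN18} already
alternate between balls and shortest paths over growing distance ranges, and
\cite{LN22} proceeds scale by scale using the path doubling of
Cohen~\cite{Coh00}. Both run Even--Shiloach trees at every stage, where we
evaluate one formula. Refusing to lower an estimate is the idea behind monotone
Even--Shiloach trees~\cite{HKN16}. Karczmarz and {\L}\k{a}cki~\cite{KL20}
maintain approximate APSP by simple local rules, in total time $\tilde O(n^3)$.

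Recently, Koveshi, Roditty, and Sapir~\cite{KRS26} obtained multiplicative error
$1+\eps$ with additive error twice the second largest weight on a shortest path.
This implies stretch $2+\eps$, and for polynomial weights their expected update
time is that of Theorem~\ref{thm:main}. Their proof extends a bounded-depth
algorithm by a decremental version of the edge hierarchy of~\cite{BK10} and a
hopset that tolerates insertions. We do not obtain their finer guarantee.

\section{High-Level Overview}

\subsection{Static \texorpdfstring{$2$}{2}-APSP}

We recall the starting point of~\cite{DFNV24}. Sample a set $A$ of nodes at rate
$1/k$. The bunch $B(u)$ consists of the $\tilde O(k)$ nodes that are closer to
$u$ than $A$ is. Let $D=d(u,v)$. If $u$ or $v$ is within $D/2$ of $A$, then the
route through its nearest node in $A$, its pivot, has length at most $2D$.
Otherwise, the edge $\{y,x\}$ in the middle of a shortest path has $y\in B(u)$
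and $x\in B(v)$, and $D=d(u,y)+w(y,x)+d(v,x)$. Minimizing this sum first over $y$
and then over $x$ costs $\tilde O(n^2k)$ for all pairs together. Distances from
$A$ cost $\tilde O(mn/k)$, and $k=\sqrt{m/n}$ balances the two terms.

\subsection{Dynamic Challenges}

\paragraph{Maintaining bunches and distances from $A$.}
We extend the sum by one term. Given estimates $\delta$ from $A$ and inside
bunches, put
\begin{equation}\label{eq:rec}
F(u,v)=\min\bigl\{\delta(u,y)+w(y,x)+\delta(a,x)+\delta(a,v)\bigr\},
\end{equation}
where $\{y,x\}$ is an edge, $u\in A$ or $y\in B(u)$, and $a$ is any node with
$x,v\in B(a)$. Nodes of $A$ receive larger bunches from a Thorup--Zwick
hierarchy. Three choices of $a$ give everything we need.
\begin{enumerate}
\item For $u\in A$, some node $a$ very close to $v$ has a bunch that covers a
noticeable part of the path. This gives the distances from $A$.
\item The choice $a=v$ is the static formula above.
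\item If $v$ lies well inside the bunch of $u$, then the second half of the path
lies in the bunch of its first node $x$. So $a=x$ gives the distances inside
bunches.
\end{enumerate}
In each case the estimates on the right of~\eqref{eq:rec} concern distances
noticeably smaller than $d(u,v)$. We can therefore apply~\eqref{eq:rec} in
\emph{layers}, each accurate on a slightly longer range than the one before.

\paragraph{Controlling errors and changes.}
To keep errors from piling up over the layers, we prove the bound $d^{1+\gamma}$
for some $\gamma=\Theta(1/\log n)$. This function is superadditive, so splitting
a path leaves slack, and the slack pays for rounding and for the detour to $a$.
To keep changes from multiplying over the layers, each layer works with the
largest value that each of its inputs has had so far. Distances never decrease,
so this does not harm accuracy.

\paragraph{Outline.}
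Section~\ref{sec:prelim} fixes notation and the random sample.
Section~\ref{sec:main} gives the algorithm and the proof of
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Terminology}

The input is an undirected graph $G=(V,E,w)$ whose weights stay in $[1,W]$. It
has $n$ nodes and initially $m=\Omega(n)$ edges, since nodes that are isolated
from the start can be discarded. As in~\cite{DFNV24}, the total update time
refers to at most $m$ deletions and weight increases. The adversary is
\emph{oblivious}: it fixes the updates in advance. Arithmetic operations have
unit cost. ``W.h.p.'' means with probability at least $1-n^{-c}$ for any desired
constant $c$.

We write $d(u,v)$ for the current distance, $d(u,S)=\min_{s\in S}d(u,s)$, and
$N(x)$ for the neighbors of $x$. An empty minimum is $\infty$. A \emph{time} is
the moment after the initialization or an update has been fully processed.

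\subsection{The Sampling Hierarchy}

Let $2\le k<n$ be a parameter and $L=\lceil\log_k n\rceil$. Set $A_0=V$ and
$A_L=\emptyset$. For $0<i<L$, form $A_i$ by keeping each node of $A_{i-1}$
independently with probability $1/k$. These sets never change. Write $A=A_1$, and
let $\ell(u)$ be the largest $i$ with $u\in A_i$. The \emph{exact radius} of $u$
is
\[
R(u)=d\bigl(u,A_{\ell(u)+1}\bigr).
\]
Note that $R(u)\ge d(u,A)$, with equality if $u\notin A$.

\begin{lemma}\label{lem:sample}
There are numbers $b(u)=O(k^{\ell(u)+1}\log n)$ such that w.h.p.\ the following
holds. At all times, at most $b(u)$ nodes $v$ satisfy $d(u,v)<R(u)$. Moreover,
$|A|=\tilde O(n/k)$ and $\sum_u b(u)=\tilde O(nk)$.
\end{lemma}

\begin{proof}
Fix a time, a node $u$, and $i<L-1$, and order the nodes by distance from $u$.
This order does not depend on the sample. Hence $A_{i+1}$ misses the first
$\lceil ck^{i+1}\ln n\rceil$ nodes with probability at most $n^{-c}$. Take a
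union bound over times, nodes, and $i$. Nodes with $\ell(u)=L-1$ need no
argument, as $k^L\ge n$. Finally, the Chernoff bound gives
$|A_i|=O(nk^{-i}\log n)$ for all $i<L$, so $\sum_ub(u)=O(Lnk\log^2n)$.
\end{proof}

\section{\texorpdfstring{$(2+\eps)$}{(2+epsilon)}-Approximate APSP for Weighted
Graphs}\label{sec:main}

Let $\eps\le 1/20$. We aim for stretch $2+40\eps$ and rescale $\eps$ at the end.
Until Section~\ref{sec:together}, we assume that all weights lie in
$[2,\Delta/n]$, where $\Delta=4n^2/\eps$, and that each weight changes
$O(\log n)$ times. In particular, finite distances are at most $\Delta$.

\subsection{Decremental Data Structures}

Set
\[
\gamma=\log_\Delta(1+\eps),\qquad
\theta=(\gamma/32)^L,\qquad
\eta=\gamma\theta/12,\qquad
\psi(z)=z^{1+\gamma}.
\]
Then $0<\gamma<1$, and every finite distance $z$ satisfies
$z\le\psi(z)\le(1+\eps)z$. For $2\le z\le2\Delta$, let $\langle z\rangle$ be $z$
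rounded up to a power of $1+\eta$. For $z>2\Delta$, let
$\langle z\rangle=\infty$.

Layer $j$ is responsible for distances up to $D_j=(1-\theta)^{-j}$. Let $T$ be
the first index with $D_T\ge\Delta$. We maintain $n\times n$ tables
$F_0,\dots,F_T$, all with zero diagonal. The other entries of $F_0$ are $\infty$.
For $0\le j<T$, the following steps define $F_{j+1}$ from $F_j$.

\begin{enumerate}
\item \textbf{Distances from $A$.} For $u\in A$, let $\delta_j(u,v)$ be the
largest value that $F_j(u,v)$ has had at any time so far.

\item \textbf{Radii.} For $u\in V$, let
\[
r_j(u)=\frac{1}{1+6\eps}\,
\min\Bigl\{D_j,\ \min_{a\in A_{\ell(u)+1}}\delta_j(a,u)\Bigr\}.
\]

\item \textbf{Distances from other nodes.} For $u\notin A$, let $\delta_j(u,v)$
be the largest value that $\min\{F_j(u,v),r_j(u)\}$ has had at any time so far.

\item \textbf{Bunches.} For $u\in V$, let
$B_j(u)=\{v:\delta_j(u,v)<r_j(u)\}$.

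\item \textbf{The recurrence.} Evaluate~\eqref{eq:rec} one term at a time:
\begin{align*}
X_j(u,x)&=\rnd{\min\{\delta_j(u,y)+w(y,x):
   y\in N(x),\text{ and }u\in A\text{ or }y\in B_j(u)\}},\\
Y_j(u,a)&=\rnd{\min\{X_j(u,x)+\delta_j(a,x): x\in B_j(a)\}},\\
F_{j+1}(u,v)&=\rnd{\min\{Y_j(u,a)+\delta_j(a,v): a\in V,\ v\in B_j(a)\}}
   \qquad(u\ne v).
\end{align*}
\end{enumerate}

Each minimum in Steps~2 and~5 is stored in a heap with one entry per term. After
an update we go through the layers, and the steps within a layer, in order. We
finish each table before passing on its net changes. Queries only use $F_T$, and
are described in Section~\ref{sec:together}.

\subsection{Stretch Analysis}

Everything in this subsection holds for every outcome of the sampling.

\begin{definition}\label{def:good}
A pair $(u,v)$ at finite distance $D$ is \emph{good} if one of the following
holds:
\begin{enumerate}[(1)]
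\item $u\in A$;
\item $d(u,A)\ge(\frac12+4\eps)D$ and $d(v,A)\ge(\frac12+4\eps)D$;
\item $d(u,A)\ge(1+4\eps)D$.
\end{enumerate}
The table $F_j$ is \emph{accurate} if at all times $F_j(u,v)\ge d(u,v)$ for all
pairs, and $F_j(u,v)\le\psi(d(u,v))$ for all good pairs with $d(u,v)\le D_j$.
\end{definition}

We first check that an accurate table yields the right bunches.

\begin{lemma}\label{lem:bunch}
If $F_j$ is accurate, then at all times and for all $u,v\in V$:
\begin{enumerate}[(i)]
\item if $u\in A$ or $v\in B_j(u)$, then $\delta_j(u,v)\ge d(u,v)$;
\item if $d(u,v)\le D_j$, then $\delta_j(u,v)\le\psi(d(u,v))$;
\item if $(1+8\eps)d(u,v)\le\min\{R(u),D_j\}$, then $v\in B_j(u)$;
\item if $v\in B_j(u)$, then $d(u,v)<R(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) it suffices that $\delta_j(u,v)\ge F_j(u,v)$. This is immediate for
$u\in A$. For $u\notin A$ it follows from
$r_j(u)>\delta_j(u,v)\ge\min\{F_j(u,v),r_j(u)\}$.

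If $d(u,v)\le D_j$ holds now, then it held at all earlier times, and
$\psi(d(u,v))$ was never larger than it is now. So for (ii) it suffices to bound
the current value of the quantity maximized in Step~1 or~3. For $u\in A$ the pair
is good, and (ii) follows.

By what we have shown for sources in $A$, the minimum in Step~2 lies between
$\min\{R(u),D_j\}$ and $(1+\eps)R(u)$. As $(1+\eps)(1+4\eps)\le1+6\eps$, we get
\begin{equation}\label{eq:radius}
\frac{\min\{R(u),D_j\}}{1+6\eps}\le r_j(u)\le\frac{R(u)}{1+4\eps}.
\end{equation}
Now let $u\notin A$ and $d(u,v)\le D_j$. If $r_j(u)\le d(u,v)$, then
$r_j(u)\le\psi(d(u,v))$. Otherwise~\eqref{eq:radius} shows that the pair is good
by condition~(3), so $F_j(u,v)\le\psi(d(u,v))$. This completes (ii).

Part (iii) follows from (ii), \eqref{eq:radius}, and
$(1+\eps)(1+6\eps)<1+8\eps$. Part (iv) follows from (i) and~\eqref{eq:radius}.
\end{proof}

\begin{lemma}\label{lem:step}
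All tables $F_0,\dots,F_T$ are accurate.
\end{lemma}

\begin{proof}
The table $F_0$ is accurate because $D_0=1$ is below every edge weight. Suppose
that $F_j$ is accurate. For $u\ne v$, a finite entry $F_{j+1}(u,v)$ is at least
some sum
\[
S=\delta_j(u,y)+w(y,x)+\delta_j(a,x)+\delta_j(a,v)
\]
allowed by Step~5. By Lemma~\ref{lem:bunch}(i) and the triangle inequality,
$S\ge d(u,v)$.

For the upper bound, let $(u,v)$ be good, with $2\le D=d(u,v)\le D_{j+1}$. Fix a
shortest path from $v$ to $u$. Given $t\in[\theta D,D/2]$, let $x$ be the last
node on this path with $d(v,x)\le t$, and let $y$ be the next node. Thus
$d(y,v)>t$ and $d(u,y)<D-t$. Call a node $z$ \emph{near} a node $z'$ if
\[
d(z',z)\le D/2\qquad\text{and}\qquad(1+8\eps)\,d(z',z)\le R(z').
\]
We choose $t$ and a node $a$ such that
\begin{enumerate}[(a)]
\item $x$ and $v$ are near $a$;
\item $u\in A$, or $y$ is near $u$;
\item $d(a,x)+d(a,v)\le d(x,v)+\gamma t/4$.
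\end{enumerate}
The cases are those of Definition~\ref{def:good}.

\begin{description}
\item[Case 1.] Here $u\in A$, which gives (b). Put $s_i=(\gamma/32)^{L-i}D$ for
$0\le i\le L$, and take the largest $i$ with $d(v,A_i)\le s_i$. It exists and is
less than $L$, because $A_0=V$ and $A_L=\emptyset$. Let $a$ be a node of $A_i$
closest to $v$, and let $t=s_{i+1}/4\in[\theta D,D/4]$. Then
$d(a,v)\le s_i=\gamma t/8$, which gives (c). Both $d(a,v)$ and $d(a,x)$ are at
most $2t\le D/2$. By the maximality of $i$,
\[
R(a)\ge d(a,A_{i+1})\ge d(v,A_{i+1})-d(a,v)\ge 4t-t/8\ge(1+8\eps)\cdot2t,
\]
which gives (a).

\item[Case 2.] Take $t=D/2$ and $a=v$. Then (c) is trivial. Conditions (a)
and (b) hold because $d(v,x)$ and $d(u,y)$ are at most $D/2$, while $R(v)$ and
$R(u)$ are at least $(1+8\eps)D/2$.

\item[Case 3.] Take $t=D/2$ and $a=x$. Conditions (b) and (c) hold as in Case~2.
For (a), we have $d(x,v)\le D/2$ and hence
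\[
R(x)\ge d(u,A)-d(u,x)\ge4\eps D+d(x,v)\ge(1+8\eps)\,d(x,v).
\]
\end{description}

The rest is common to all cases. We have $(1+8\eps)D/2\le(1-\theta)D\le D_j$. So
by (a), (b), and Lemma~\ref{lem:bunch}(iii), Step~5 allows the sum $S$ for our
$y$, $x$, and $a$. Also $d(u,y)\le(1-\theta)D\le D_j$, so
Lemma~\ref{lem:bunch}(ii) applies to all three estimates in $S$. Using
$1\le(D/2)^\gamma\le(1-\gamma/2)D^\gamma$, then (c), and then
$d(y,v)>t\ge\theta D$, we obtain
\begin{align*}
S&\le D^\gamma d(u,y)+(D/2)^\gamma\bigl(w(y,x)+d(a,x)+d(a,v)\bigr)\\
 &\le D^\gamma\Bigl(D-d(y,v)+(1-\gamma/2)\bigl(d(y,v)+\gamma t/4\bigr)\Bigr)\\
 &\le D^\gamma\,(D-\gamma t/4)\\
 &\le(1-3\eta)\,\psi(D).
\end{align*}
Thus $(1+\eta)^3S\le\psi(D)\le2\Delta$. Each of the three roundings in Step~5
therefore loses at most a factor $1+\eta$, and $F_{j+1}(u,v)\le\psi(D)$.
\end{proof}

\subsection{Time Analysis}

\begin{lemma}\label{lem:time}
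W.h.p., the tables are maintained in total time
$(mn/k+n^2k)\cdot(\log n)^{O(L)}$.
\end{lemma}

\begin{proof}
Assume the event of Lemma~\ref{lem:sample}. By Lemma~\ref{lem:bunch}(iv), we
always have $|B_j(u)|\le b(u)$. Let $\Lambda=O(\eta^{-1}\log n)$ be the number of
possible values of $\langle\cdot\rangle$. Both $\Lambda$ and $T$ are
$(\log n)^{O(L)}$, so it suffices to consider one layer $j$.

\emph{Number of changes.} Each $\delta_j(u,v)$ and each $r_j(u)$ is
non-decreasing and takes $O(\Lambda)$ values. A \emph{phase} of $u$ is a maximal
time interval on which $r_j(u)$ is constant. There are $O(\Lambda)$ phases, and
within each of them $B_j(u)$ only shrinks. So $O(\Lambda b(u))$ nodes ever belong
to $B_j(u)$, and each joins and leaves $O(\Lambda)$ times.

Within a phase of $u$, the terms defining $X_j(u,x)$ only grow or disappear, so
$X_j(u,x)$ does not decrease. Likewise, $Y_j(u,a)$ does not decrease as long as
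neither $u$ nor $a$ starts a new phase. These entries are rounded, so each
changes $O(\Lambda^2)$ times. Consequently, every term in Step~5 is inserted,
modified, or removed $O(\Lambda^2)$ times.

\emph{Number of terms.} A term of $X_j$ is a triple $(u,y,x)$. Over all times
there are at most $2m|A|$ of them with $u\in A$, and $O(n\Lambda b(u))$ for each
$u\notin A$. A term of $Y_j$ or $F_{j+1}$ consists of a node $u$, a node $a$, and
a member of $B_j(a)$. So there are $O(n\Lambda\sum_ab(a))$ of those. In total,
Step~5 has $\tilde O(\Lambda(mn/k+n^2k))$ terms.

\emph{Cost.} We store adjacency lists, the bunches, and for each node the list of
bunches containing it. Then the terms affected by a change can be listed
directly, and each costs one heap operation. Hence Step~5 takes time
$\tilde O(\Lambda^3(mn/k+n^2k))$. An entry of $F_{j+1}$ changes only when its
heap does, so this also pays for reporting such changes to the next layer.
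Steps~1--4 spend $\tilde O(1)$ time per reported change of $F_j$ and per change
of $\delta_j$. In addition, they rescan row $u$ at the start of each phase of
$u$, which costs $\tilde O(\Lambda n^2)$ in total.
\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

It remains to allow arbitrary weights, to answer queries, and to choose $k$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\log W\le n^5$. Otherwise, recomputing all distances after each
update is already within the claimed time.

\emph{Arbitrary weights.} We use standard scaling, as in~\cite{KS97}. For
$h=0,\dots,\lceil\log_2(nW)\rceil$, let $\mu_h=\eps2^h/n$. The graph $G_h$
consists of the edges of $G$ of weight at most $2^h$, with each weight rounded up
to the form $\mu_h(1+\eps)^i$ for an integer $i\ge0$. It is decremental. After
multiplication by $2/\mu_h$, its weights lie in $[2,4n/\eps]$, and each changes
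$O(\log n)$ times. Distances in $G_h$ are at least those in $G$. If
$2^{h-1}<d(u,v)\le2^h$, then the distance between $u$ and $v$ in $G_h$ is at most
$(1+\eps)d(u,v)+n\mu_h\le(1+3\eps)d(u,v)$.

Run the data structure on every $G_h$ with the same sets $A_i$. Using one heap
per pair, maintain the entrywise minimum $F$ of the tables $F_T$, converted back
to the original units. By Lemma~\ref{lem:step}, we always have
$F(u,v)\ge d(u,v)$. Since $(\frac12+4\eps)(1+3\eps)\le\frac12+7\eps$ and
$(1+\eps)(1+3\eps)\le1+5\eps$, the same lemma gives, for $D=d(u,v)<\infty$,
\begin{equation}\label{eq:final}
F(u,v)\le(1+5\eps)D
\quad\text{if }u\in A\text{ or }
\min\{d(u,A),d(v,A)\}\ge(\tfrac12+7\eps)D.
\end{equation}

\emph{Queries.} Using one heap per node, maintain a pivot $p(u)\in A$ that
minimizes $F(p(u),u)$. A query returns, in constant time,
\[
\hat d(u,v)=\min\bigl\{F(u,v),\ \ F(p(u),u)+F(p(u),v),\ \
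F(p(v),u)+F(p(v),v)\bigr\},
\]
where the last two terms are omitted if $A=\emptyset$. By the triangle
inequality, $\hat d(u,v)\ge d(u,v)$. Let $D=d(u,v)<\infty$. If~\eqref{eq:final}
applies to $(u,v)$, then $\hat d(u,v)\le(1+5\eps)D$. If not, we may assume by the
symmetry of the two pivot terms that $d(u,A)<(\frac12+7\eps)D$.
Applying~\eqref{eq:final} to sources in $A$ gives
\[
f:=F(p(u),u)\le(1+5\eps)\,d(u,A)\le(\tfrac12+12\eps)D
\quad\text{and}\quad
F(p(u),v)\le(1+5\eps)(f+D).
\]
Hence $\hat d(u,v)\le(1+5\eps)(2+24\eps)D\le(2+40\eps)D$. Running the algorithm
with $\eps/40$ in place of $\eps$ gives stretch $2+\eps$.

\emph{Update time.} There are polynomially many graphs $G_h$, so w.h.p.\
Lemma~\ref{lem:time} holds for all of them. Forwarding the updates costs
$\tilde O(m\log(nW))$, and the heaps for $F$ and $p$ add $O(\log n)$ time per
changed entry. The total is
\[
(mn/k+n^2k)\cdot(\log n)^{O(L)}\cdot\log(nW).
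\]
Choose $k=\max\{\sqrt{m/n},\,2^{\sqrt{\log_2 n}}\}$. If $m=n^{1+\Omega(1)}$, then
$k=\sqrt{m/n}$ for large $n$ and $L=O(1)$, which gives the first bound. For every
$m$ we have $L=O(\sqrt{\log n})$, so $(\log n)^{O(L)}=n^{o(1)}$, and
$mn/k+n^2k\le m^{1/2}n^{3/2+o(1)}$. This gives the second bound.
\end{proof}

\end{document}
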